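\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\Large\bf A Short Proof of the Fang--Liu--Luo Theorem\\ on MDS Euclidean Self-dual Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}:
Fang, Liu and Luo constructed MDS Euclidean self-dual codes of length $s(r-1)+t(r+1)$ over $\F_{r^2}$. We prove their theorem, for its whole range of parameters, by differentiating one product of trace and norm polynomials. The argument treats $r\equiv1$ and $r\equiv3\pmod 4$ together and uses only Lagrange interpolation and the product rule. The same polynomial gives their self-orthogonal and almost self-dual codes.

\section{Introduction}

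A linear $[n,k,d]$ code $C$ over the finite field $\F_q$ is \emph{maximum distance separable} (MDS) if $d=n-k+1$. Write $C^\perp$ for its dual under the form $\sum_i x_iy_i$. The code is \emph{Euclidean self-orthogonal} if $C\subseteq C^\perp$. Such a code is \emph{self-dual} when $n=2k$ and \emph{almost self-dual} when $n=2k+1$.

The basic question about MDS self-dual codes is which lengths occur. For odd $q$, most constructions follow Jin and Xing \cite{JX} in using generalized Reed--Solomon (GRS) codes. In the formulation of Zhang and Feng \cite{ZF}, one needs a polynomial that splits into distinct linear factors over $\F_q$ and whose derivative has the same quadratic character at all the roots. For $q=r^2$, Fang, Liu and Luo \cite{FLL} obtained about $q/8$ lengths by taking as roots $s$ cosets of the multiplicative subgroup of order $r-1$ and $t$ cosets of the subgroup of order $r+1$. Table 1 lists their construction and the later ones closest to it.

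\begin{table}[ht]
\centering
\caption{Related constructions of MDS self-dual codes over $\F_{r^2}$}
\begin{tabular}{|l|c|}\hline
Evaluation set & Reference\\ \hline
disjoint cosets of the subgroups of orders $r-1$ and $r+1$ & \cite{FLL}\\ \hline
disjoint cosets of more general pairs of subgroups & \cite{HFF,WLZ}\\ \hline
trace fibres with additive cosets; overlapping cosets of two subgroups & \cite{FXF}\\ \hline
norm fibres with subsets of $\F_r$; cosets of three subgroups & \cite{MFFZG}\\ \hline
\end{tabular}
\end{table}

The work in \cite{FLL} lies in finding the quadratic character of certain products $u$ that come from the cosets of size $r-1$. Each is handled by computing $u^r/u$ and solving for the exponent of $u$ with respect to a primitive element. This is done four times, since there are two kinds of points and a separate evaluation set for each class of $r$ modulo $4$. The same kind of computation recurs in \cite{FXF,WLZ}.

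We remove this computation. A coset of size $r-1$ is the zero set of a binomial $x^{r-1}-w$, and \emph{multiplying this binomial by a suitable scalar multiple of $x$ turns it into a trace polynomial} $cx+c^rx^r$. After this change every factor takes values in $\F_r$, all of whose elements are squares in $\F_q$. At a given root, therefore, only the factor that vanishes there needs attention.

The theorems below and the shape of the evaluation set are due to \cite{FLL}, and we claim no new lengths. Discarding factors that lie in $\F_r$ is also a known device: it is used for norm fibres in \cite{FLL,MFFZG} and for the parallel fibres $x+x^r=h$ in \cite{FXF}. Our contribution is to make it apply to every factor, at the price of a multiple root at $0$.

Section 2 proves the standard GRS criterion, so that the paper is self-contained. Section 3 proves the main theorem of \cite{FLL}, Section 4 deduces the other two theorems of that paper, and Section 5 concludes.

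\section{Preliminaries}

Throughout, $r$ is an odd prime power, $q=r^2$, and $\eta(z)=z^{(q-1)/2}=\pm1$ is the quadratic character of $\F_q^*$. For $z\in\F_q$, the trace $z+z^r$ and the norm $z^{r+1}$ lie in $\F_r$. Since $\F_q^*$ is cyclic of order $(r-1)(r+1)$ and $r+1$ is even, we have the following facts.
\begin{itemize}
\item Every element of $\F_r^*$ is a square in $\F_q$, and the nonzero squares form $\frac{r+1}{2}$ cosets of $\F_r^*$.
\item The equation $z^{r-1}=-1$ has $r-1$ solutions in $\F_q$, and $z^{r+1}=b$ has $r+1$ solutions for each $b\in\F_r^*$.
\end{itemize}

The next lemma is the criterion of \cite{JX}, written with derivatives as in \cite{ZF}.

\begin{lemma}\label{crit}
Let $f\in\F_q[x]$ have degree $n$ and $n$ distinct roots $a_1,\dots,a_n\in\F_q$, and suppose that every $f'(a_i)$ is a square. Then there is an $[n,k]$ MDS Euclidean self-orthogonal code over $\F_q$ for each $1\le k\le n/2$.
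\end{lemma}

\begin{proof}
Choose $v_i\in\F_q^*$ with $v_i^2=1/f'(a_i)$, and take the GRS code
\[
C=\{(v_1g(a_1),\dots,v_ng(a_n)) : g\in\F_q[x],\ \deg g<k\}.
\]
A nonzero $g$ has at most $k-1$ roots, so $C$ is an $[n,k]$ MDS code. If $g_1,g_2$ define two codewords, then $h=g_1g_2$ has degree at most $n-2$. Comparing coefficients of $x^{n-1}$ in Lagrange's formula
\[
h(x)=\sum_{i=1}^n\frac{h(a_i)}{f'(a_i)}\cdot\frac{f(x)}{x-a_i}
\]
gives $\sum_i v_i^2h(a_i)=0$. So the two codewords are orthogonal.
\end{proof}

\section{MDS Euclidean Self-dual Codes}

\begin{theorem}[{\cite[Theorem 1]{FLL}}]\label{main}
Let $1\le s\le\frac{r+1}{2}$, $1\le t\le\frac{r-1}{2}$ and $n=s(r-1)+t(r+1)$. Suppose that either

{\rm(i)} $r\equiv1\pmod4$ and $s$ is even, or

{\rm(ii)} $r\equiv3\pmod4$ and $s$ is odd.

\noindent Then there is an $[n,\frac n2]$ MDS Euclidean self-dual code over $\F_q$.
\end{theorem}

\begin{proof}
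Put $\varepsilon=(-1)^{(r+1)/2}$. Choose squares $c_1,\dots,c_s\in\F_q^*$ in distinct cosets of $\F_r^*$, and choose distinct $b_1,\dots,b_t$ among the $\frac{r-1}{2}$ elements $b\in\F_r^*$ with $b^{(r-1)/2}=-\varepsilon$. Define a polynomial $f$ of degree $n$ by
\begin{equation}\label{F}
x^sf(x)=\prod_{i=1}^s\bigl(c_ix+c_i^rx^r\bigr)\prod_{j=1}^t\bigl(x^{r+1}-b_j\bigr).
\end{equation}

The $i$-th trace factor has $r-1$ nonzero roots $a\in\F_q$, given by $(c_ia)^{r-1}=-1$, and they satisfy $\eta(a)=\eta(c_ia)=\varepsilon$. The $j$-th norm factor has $r+1$ roots $a\in\F_q^*$, and they satisfy $\eta(a)=b_j^{(r-1)/2}=-\varepsilon$. As the $c_i^{r-1}$ are distinct and the $b_j$ are distinct, no two factors share a nonzero root. Hence $f$ has $n$ distinct roots in $\F_q^*$.

Differentiate \eqref{F} at such a root $a$. The left side gives $a^sf'(a)$. On the right, the vanishing factor has derivative $c_i$ or $a^r$, and every other factor has its value in $\F_r^*$, hence is a square. Since $\eta(c_i)=1$ and $\eta(a^r)=\eta(a)$, we get
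\begin{equation}\label{sign}
\eta(f'(a))=
\begin{cases}
\varepsilon^{s} & \text{if $a$ is a root of a trace factor,}\\
(-\varepsilon)^{s+1} & \text{if $a$ is a root of a norm factor.}
\end{cases}
\end{equation}
The hypothesis says exactly that $\varepsilon=(-1)^{s+1}$, so both values equal $(-1)^{s(s+1)}=1$. Now apply Lemma \ref{crit} with $k=n/2$.
\end{proof}

\begin{remark}
The evaluation sets of \cite{FLL}, multiplied by a nonsquare, are the root sets of $f$ for particular choices of the $c_i$ and $b_j$. Formula \eqref{sign} replaces all four character computations made there.
\end{remark}

\begin{example}
For $r=3$ and $s=t=1$, take $c_1=1$ and $b_1=-1$. Then $f=(x^2+1)(x^4+1)$ and $f'=x^3-x$. At each of the six roots, $f'(a)^2=a^6+a^4+a^2=f(a)-1=-1$. Thus $\eta(f'(a))=f'(a)^4=1$, in agreement with \eqref{sign}, and we obtain a self-dual $[6,3,4]$ code over $\F_9$.
\end{example}

\section{MDS Euclidean Self-orthogonal Codes}

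In this section we keep $1\le s\le\frac{r+1}{2}$, $1\le t\le\frac{r-1}{2}$ and $n=s(r-1)+t(r+1)$. The construction of $f$ and formula \eqref{sign} did not use the parity of $s$, so they also apply to the parity that Theorem \ref{main} leaves out.

\begin{lemma}\label{other}
If neither {\rm(i)} nor {\rm(ii)} holds, then $xf(x)$ has $n+1$ distinct roots in $\F_q$, and its derivative is a square at each of them.
\end{lemma}

\begin{proof}
The roots are $0$ and the $n$ roots of $f$. At $0$ the derivative is $f(0)=\prod_i c_i\prod_j(-b_j)$, a product of squares. At a root $a$ of $f$ it is $af'(a)$, whose character is $\varepsilon^{s+1}$ or $(-\varepsilon)^{s+2}$ by \eqref{sign}. Both equal $1$, because now $\varepsilon=(-1)^s$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{FLL}}]
For either parity of $s$ and every $1\le k\le\frac n2-1$, there is an $[n,k]$ MDS Euclidean self-orthogonal code over $\F_q$.
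\end{theorem}

\begin{proof}
If (i) or (ii) holds, apply Lemma \ref{crit} to $f$. Otherwise, Lemmas \ref{other} and \ref{crit} give a self-orthogonal $[n+1,k+1,n-k+1]$ code. Keep the codewords whose last coordinate is zero, and delete that coordinate. The result is a self-orthogonal $[n,k,n-k+1]$ code.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{FLL}}]
If $r\equiv1\pmod4$ and $s$ is odd, or $r\equiv3\pmod4$ and $s$ is even, then there is an $[n+1,\frac n2]$ MDS Euclidean almost self-dual code over $\F_q$.
\end{theorem}

\begin{proof}
By Lemma \ref{other}, we may apply Lemma \ref{crit} to $xf(x)$ with $k=n/2$.
\end{proof}

\section{Conclusion}

All three existence theorems of \cite{FLL} follow from differentiating \eqref{F}. The proof also explains the parity condition in the main theorem: it is exactly the condition for the two signs in \eqref{sign} to agree. We have not examined how far the same idea shortens the more general constructions in Table 1.

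\end{document}
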